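\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\tih}{\tilde{h}}
\newcommand{\talp}{\tilde{\alpha}}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}

\title{Large homogeneous subgraphs in bipartite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A bipartite graph is strongly acyclic if both it and its bipartite complement are forests. Axenovich, Tompkins, and Weber proved that, with at most four exceptions, forbidding such a graph as an induced subgraph forces a biclique or a co-biclique of linear size. We give a short proof of this theorem. It sorts the neighborhoods by size and finds the homogeneous subgraph using the union of one initial segment. If the forbidden graph has parts of sizes at most $2$ and at most $s$, where $s\geq 2$, the resulting bound is $\floor{n/(2s)}$.
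\end{abstract}

\section*{Introduction}

Erd\H{o}s and Hajnal \cite{EH} conjectured that excluding any fixed induced subgraph forces a clique or an independent set of polynomial size. This note concerns the bipartite analogue, and the excluded graphs for which the bound is linear.

Every bipartite graph $G=((U,V),E)$ here comes with a {\it top part} $U$ and a {\it bottom part} $V$. Its {\it bipartite complement} is $G'=((U,V),(U\times V)\setminus E)$. Sets $A\subseteq U$ and $B\subseteq V$ form a {\it biclique} if all pairs in $A\times B$ are edges, and a {\it co-biclique} if none is. Write $\tom(G)$ and $\talp(G)$ for the maximum of $\min\{|A|,|B|\}$ over bicliques and over co-bicliques, respectively, and put $\tih(G)=\max\{\tom(G),\talp(G)\}$. Thus $\tih(G)=\tih(G')$.

A {\it copy} of a bipartite graph $H$ in $G$ is an induced subgraph isomorphic to $H$, with top mapped to top and bottom to bottom. If there is none, $G$ is {\it $H$-free}. Let $\tih(n,H)$ be the minimum of $\tih(G)$ over all $H$-free graphs $G$ with $n$ vertices in each part. Exchanging the two parts of $H$ does not change this number, since we can do the same in every $G$.

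Work of Erd\H{o}s, Hajnal, and Pach \cite{EHP} gives a polynomial lower bound on $\tih(n,H)$ for every $H$. Random constructions show that a linear bound requires $H$ to be {\it strongly acyclic}, meaning that $H$ and $H'$ are both forests, see \cite{ATW,KPT}. We give a new proof of the following near-converse, the main theorem of Axenovich, Tompkins, and Weber.

\begin{theorem}[\cite{ATW}]\label{main}
There are four graphs, forming a set ${\cal H}$, with the following property. If $H$ is strongly acyclic and $H,H'\notin{\cal H}$, then $\tih(n,H)\geq cn$ for some $c=c(H)>0$ and all $n\geq 1$.
\end{theorem}

As in \cite{ATW}, membership in ${\cal H}$ is up to isomorphism, regardless of which part is on top. We obtain $\tih(n,H)\geq\floor{n/(2s)}$ whenever $s\geq 2$ and both parts of $H$ have size at most $s$. The corresponding bound in \cite[Lemma 4]{ATW} is $n/(108s)$.

Kor\'andi, Pach, and Tomon \cite{KPT} independently proved the linear bound in the language of matrices. The exceptions are now known to be unnecessary: after progress by Alecu, Atminas, Lozin, and Zamaraev \cite{AALZ}, a much longer argument of Scott, Seymour, and Spirkl \cite{SSS} gave a linear bound whenever a forest and its bipartite complement are both excluded.

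Our proof starts, as the earlier ones do, from the fact that any two of the relevant neighborhoods are disjoint or nearly nested. The argument in \cite{ATW} then determines the structure of the whole family. It uses degree classes, two auxiliary graphs, and a lemma on splitting rooted trees, and it treats three forbidden graphs in turn. The argument in \cite{KPT}, which we describe from memory, is the closest to ours. It sorts the rows, groups them by means of an auxiliary directed graph, and selects suitable groups. Our point is that no decomposition or grouping is needed. If $X$ is the union of the $r$ largest neighborhoods, for any $r$, then every neighborhood either misses $X$ or lies almost entirely inside it. It only remains to choose $r$.

The other ingredients are known. Sorting by degree and the closing count of non-neighbors are used in \cite[Lemmas 1 and 2]{ATW} for two disjoint stars. Passing to sets of size at most $n/2$ is a standard way to make a cross-free family laminar.

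Section \ref{acyclic} reduces Theorem \ref{main} to a single family of forbidden graphs, and Section \ref{proof} completes the proof. These two sections use no outside results. Section \ref{tight}, which is not needed for Theorem \ref{main}, finds the order of the best constant for that family.

\section{Characterization of strongly acyclic graphs}\label{acyclic}

Following \cite{ATW}, let $M_s^*$ have two top vertices $x,y$ and $2s+2$ bottom vertices: $s$ adjacent only to $x$, $s$ adjacent only to $y$, one adjacent to both, and one adjacent to neither. The bipartite complement of $M_s^*$ is again a copy of $M_s^*$.

Let $P_i$ be the $i$-vertex path, and let $S_{a,b,c}$ be the tree formed by three paths with $a$, $b$, and $c$ edges that share one endpoint. Put
\[
{\cal H}=\{P_6,\ P_7,\ S_{1,2,2},\ S_{1,2,3}\}.
\]
This is the list from \cite{ATW}, where $S_{1,2,2}$ is represented by its bipartite complement. The next statement is known, see \cite{ATW,AALZ}. We use the edge count from \cite{ATW,KPT} and then count leaves.

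\begin{theorem}\label{characterization}
Let $H$ be strongly acyclic, with $k$ top vertices and $l\geq k$ bottom vertices. If $k\leq 2$, then $M_s^*$ contains a copy of $H$ for every $s\geq l$. If $k\geq 3$, then $H$ or $H'$ is in ${\cal H}$.
\end{theorem}

\begin{proof}
Neither $H$ nor $H'$ has a $4$-cycle, so two vertices in one part have at most one common neighbor and at most one common non-neighbor in the other. This settles $k=2$, and the case $k\leq 1$ is immediate.

Let $k\geq 3$. Passing to $H'$ if necessary, we have $kl/2\leq |E(H)|\leq k+l-1$. Hence $(k-2)(l-2)\leq 2$, so $k=3$ and $l\in\{3,4\}$. In both cases $\ceil{kl/2}=k+l-1$, so $H$ is a tree on six or seven vertices.

Two leaves with the same neighbor would have at least two common non-neighbors. Thus the leaves and their neighbors are all distinct, and there are at most three leaves. With two leaves, $H$ is $P_6$ or $P_7$. With three, $H=S_{a,b,c}$, where $a+b+c\in\{5,6\}$ and at most one of $a,b,c$ equals $1$. This leaves $S_{1,2,2}$, $S_{1,2,3}$, and $S_{2,2,2}$. The last is impossible, since its three pendant edges form an induced matching whose bipartite complement is a $6$-cycle.
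\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lemma}\label{key}
For all $s\geq 2$ and $n\geq 1$, we have $\tih(n,M_s^*)\geq\floor{n/(2s)}$.
\end{lemma}

\begin{proof}
Let $G$ be $M_s^*$-free with parts $U,V$ of size $n$, and put $t=\floor{n/(2s)}\leq n/4$. Since $G'$ is also $M_s^*$-free, we may assume that at least half of the vertices in $U$ have degree at most $n/2$. List these vertices as $u_1,\ldots,u_m$ in order of non-increasing degree, and write $N_j$ for the neighborhood of $u_j$. Let $r\in\{1,\ldots,m\}$ be the largest index for which
\[
X=N_1\cup\cdots\cup N_r
\]
has size at most $n/2$.

\medskip
\noindent{\it Claim.} For every $j$, we have $N_j\cap X=\emptyset$ or $|N_j\setminus X|<s$.

\medskip
Suppose that both fail. Then $j>r$, and $N_j$ meets $N_i$ for some $i\leq r$. Since $|N_i|\geq|N_j|$,
\[
|N_i\setminus N_j|\geq|N_j\setminus N_i|\geq |N_j\setminus X|\geq s.
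\]
The vertices $u_i$ and $u_j$ have a common neighbor. Hence $|N_i\cup N_j|<|N_i|+|N_j|\leq n$, so they also have a common non-neighbor. This gives a copy of $M_s^*$, a contradiction.

\medskip
Let $A=\{u_j:|N_j\setminus X|<s\}$.

\medskip
\noindent{\it Case 1.} $|A|\geq n/4$. Any $t$ vertices of $A$ have at least $n/2-t(s-1)\geq t$ common non-neighbors in $V\setminus X$. Thus $\talp(G)\geq t$.

\medskip
\noindent{\it Case 2.} $|A|<n/4$. More than $n/4$ of the vertices $u_j$ lie outside $A$, and by the Claim they form a co-biclique with $X$. Since $u_1,\ldots,u_r\in A$, we have $r<m$. By the choice of $r$,
\[
n/2<|X\cup N_{r+1}|\leq|X|+|N_1|\leq 2|X|.
\]
Thus $\talp(G)>n/4\geq t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $H$ has $k$ top vertices and $l\geq k$ bottom vertices. Put $s=\max\{2,l\}$. By Theorem \ref{characterization}, $k\leq 2$ and $M_s^*$ contains a copy of $H$. So every $H$-free graph $G$ with parts of size $n$ is $M_s^*$-free. Also $\tih(G)\geq 1$, since any top vertex and any bottom vertex form a biclique or a co-biclique. Lemma \ref{key} now gives
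\[
\tih(G)\geq\max\left\{1,\floor{\frac{n}{2s}}\right\}\geq\frac{n}{4s}.\qedhere
\]
\end{proof}

\section{Tight order of the constant for forbidden $M_s^*$}\label{tight}

Let $f(n,s)$ be the minimum of $\talp(G)$ over bipartite graphs $G$ with parts of size $n$ in which every top vertex has degree at most $s$. Axenovich, Sereni, Snyder, and Weber \cite[Corollary 1.1]{ASSW} proved that for every sufficiently large $s$, and every $n$ sufficiently large in terms of $s$,
\begin{equation}\label{bihole}
\frac12\cdot\frac{\ln s}{s}\,n\leq f(n,s)\leq 8\cdot\frac{\ln s}{s}\,n.
\end{equation}
The proof of Lemma \ref{key} shows that, up to an absolute factor, forbidding $M_s^*$ has the same effect as bounding the degrees.

\begin{theorem}
For every sufficiently large $s$, and every $n$ sufficiently large in terms of $s$,
\[
\frac18\cdot\frac{\ln s}{s}\,n\leq\tih(n,M_s^*)\leq 8\cdot\frac{\ln s}{s}\,n.
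\]
\end{theorem}

\begin{proof}
Let $G$ be $M_s^*$-free with parts of size $n$. Each case in the proof of Lemma \ref{key} gives an induced subgraph of $G$ or $G'$ with parts of size $\ceil{n/4}$ and all top degrees less than $s$. In Case 1 it lies between $A$ and $V\setminus X$, and in Case 2 it lies inside the co-biclique. Hence $\tih(n,M_s^*)\geq f(\ceil{n/4},s)$.

In the other direction, take a graph $G$ attaining $f(n,s)$. It has $\tom(G)\leq s$, and it is $M_s^*$-free because the top vertices of $M_s^*$ have degree $s+1$. Hence $\tih(n,M_s^*)\leq\max\{s,f(n,s)\}$. Both bounds now follow from \eqref{bihole}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AALZ} Bogdan Alecu, Aistis Atminas, Vadim Lozin, and Viktor Zamaraev. {\it Graph classes with linear Ramsey numbers}. arXiv:1910.12109.

\bibitem{ASSW} Maria Axenovich, Jean-S\'ebastien Sereni, Richard Snyder, and Lea Weber. {\it Bipartite independence number in graphs with bounded maximum degree}. arXiv:2002.10930.

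\bibitem{ATW} Maria Axenovich, Casey Tompkins, and Lea Weber. {\it Large homogeneous subgraphs in bipartite graphs with forbidden induced subgraphs}. arXiv:1903.09725 (2019). Numbering and constants refer to the preprint.

\bibitem{EH} Paul Erd\H{o}s and Andr\'as Hajnal. {\it Ramsey-type theorems}. Discrete Applied Mathematics 25 (1989) 37--52.

\bibitem{EHP} Paul Erd\H{o}s, Andr\'as Hajnal, and J\'anos Pach. {\it A Ramsey-type theorem for bipartite graphs}. Geombinatorics 10 (2000) 64--68.

\bibitem{KPT} D\'aniel Kor\'andi, J\'anos Pach, and Istv\'an Tomon. {\it Large homogeneous submatrices}. SIAM Journal on Discrete Mathematics 34 (2020) 2532--2552. arXiv:1903.06608.

\bibitem{SSS} Alex Scott, Paul Seymour, and Sophie Spirkl. {\it Pure pairs. IV. Trees in bipartite graphs}. arXiv:2009.09426.

\end{thebibliography}

\end{document}
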